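\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,dsfont}
\usepackage[a4paper,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand\labelenumi{\textup{\alph{enumi})}}
\newcommand{\eup}{\mathrm{e}}
\newcommand{\iup}{\mathrm{i}}
\newcommand\Ee{\mathds{E}}
\newcommand\nat{\mathds{N}}
\newcommand\integer{\mathds{Z}}
\newcommand\real{{\mathds{R}}}
\newcommand\rn{{\mathds{R}^n}}
\newcommand\I{\mathds{1}}
\newcommand{\Lcal}{\mathcal{L}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\scalp}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title[Liouville theorems by convexity]{\bfseries A convexity proof of the Liouville and strong Liouville theorems for L\'evy generators}
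\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Berger and Schilling characterized the Liouville and strong Liouville properties of a L\'evy generator by the real and imaginary zeros of its symbol. We derive both results from one elementary fact, obtained by expanding a square: if the origin is the only real zero, positive harmonic functions are logarithmically convex. The theorems of Choquet--Deny, Deny and Wiener are not used.
\end{abstract}

\maketitle

By Liouville's theorem, a solution of $\Delta f=0$ on $\rn$ is constant as soon as it is bounded, or merely positive. This note is about the same question for the generator $\Lcal_\psi$ of a \textbf{L\'evy process} in $\rn$. All we need to know of the process is that its laws $(\mu_t)_{t\geq 0}$ are probability measures with $\int\eup^{\iup\xi\cdot y}\,\mu_t(dy)=\eup^{-t\psi(\xi)}$, where the \textbf{characteristic exponent} is
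\begin{gather}\label{e-lk}
    \psi(\xi) = -\iup b\cdot\xi+\frac12 Q\xi\cdot\xi
    +\int_{y\neq 0}\left(1-\eup^{\iup\xi\cdot y}+\iup\xi\cdot y\I_{(0,1)}(|y|)\right)\nu(dy),
\end{gather}
see \cite{sato}. Here $b\in\rn$, the matrix $Q$ is positive semidefinite, and the measure $\nu$ integrates $\min\{|y|^2,1\}$. On test functions $\phi\in C_c^\infty(\rn)$, the adjoint of the generator is given by
\begin{gather}\label{e-adj}\begin{aligned}
    \Lcal_\psi^*\phi(x) &= -b\cdot\nabla\phi(x)+\frac12\nabla\cdot Q\nabla\phi(x)\\
    &\qquad+\int_{y\neq 0}\left(\phi(x-y)-\phi(x)+y\cdot\nabla\phi(x)\I_{(0,1)}(|y|)\right)\nu(dy).
\end{aligned}\end{gather}
We write $\scalp{f}{\phi}=\int f\phi\,dx$ and call $f$ \textbf{harmonic} if $\scalp{f}{\Lcal_\psi^*\phi}=0$ for every test function $\phi$. All functions are Borel measurable, `positive' means $\geq 0$, and `constant' means constant Lebesgue almost everywhere.

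Growth is measured by an \textbf{admissible weight}. This is a locally bounded function $g:\rn\to[1,\infty)$ such that, for some $c\geq 1$,
\begin{gather}\label{e-weight}
    g(x+y)\leq c\,g(x)g(y),\quad x,y\in\rn,
    \qquad\text{and}\qquad
    \int_{|y|\geq 1}g(y)\,\nu(dy)<\infty.
\end{gather}
For $\eta\in\rn$, the equation $\psi(-\iup\eta)=0$ means that the integral in \eqref{e-lk} converges at $\xi=-\iup\eta$ and that the right-hand side vanishes. Convergence is automatic if $\eta$ belongs to
\begin{gather*}
    K_g := \Big\{\eta\in\rn \mid \sup\nolimits_{x\in\rn}\eup^{\eta\cdot x}/g(x)<\infty\Big\}.
\end{gather*}
Our aim is a short proof of the main theorem of Berger and Schilling \cite{BS}.

\begin{theorem*}[Liouville]
    A L\'evy generator $\Lcal_\psi$ has the \textbf{Liouville property}
    \begin{gather}\label{e-liou}
        f\in L^\infty(\rn)\;\;\text{and}\;\; f\text{ harmonic}\implies f\text{ constant}
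    \end{gather}
    if, and only if, $\{\psi=0\}:=\{\xi\in\rn\mid\psi(\xi)=0\}$ equals $\{0\}$.

    Given an admissible weight $g$, it has the \textbf{strong Liouville property}
    \begin{gather}\label{e-strong}
        0\leq f\leq g\;\;\text{and}\;\; f\text{ harmonic}\implies f\text{ constant}
    \end{gather}
    if, and only if,
    \begin{gather}\label{e-crit-g}
        \{\psi=0\}\cup\{\eta\in K_g\mid\psi(-\iup\eta)=0\}=\{0\}.
    \end{gather}
    In particular, \eqref{e-strong} holds for every admissible weight if, and only if,
    \begin{gather}\label{e-crit}
        \{\psi=0\}\cup\{\eta\in\rn\mid\psi(-\iup\eta)=0\}=\{0\}.
    \end{gather}
\end{theorem*}

The criterion stated in \cite{BS} is \eqref{e-crit}. It is sufficient for each $g$, but its necessity has to be read with $g$ ranging over all admissible weights, see Example~\ref{ex-drift}. For a single weight the exact condition is \eqref{e-crit-g}, and we prove both versions. A refinement of this kind is due to Berger, Schilling and Shargorodsky \cite{BSS}.

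Bounded harmonic functions were also classified by Alibaud \emph{et al.}\ \cite{ADEJ}, in terms of $(b,Q,\nu)$. The proof of the first part in \cite{BS} uses the Choquet--Deny theorem \cite{CD}. Shorter proofs were found in \cite{BSS} and by Grzywny and Kwa\'snicki \cite{GK}; these rest on Wiener's Tauberian theory and do not reach exponentially growing solutions. The second part is the harder one. It is reproved in \cite{BSS} and freed from the growth bound in \cite{GK}. As far as we know, all proofs of it pass through Deny's integral representation \cite{deny} of the positive solutions of $h=h*\mu$, a result of Choquet theory.

The argument below treats both parts at once and needs no representation theorem. Its only external inputs are basic measure theory, the injectivity of the Fourier transform on $L^1(\rn)$, and the description of the closed subgroups of $\rn$. Several of its ideas have a history. Exchangeability, which is behind Lemma~\ref{l-square}, was applied to Deny's equation by Davies and Shanbhag \cite{DS} and, in an elementary form, by Rao and Shanbhag \cite{RS}. Convexity properties of positive solutions of that equation were studied by Jarczyk \cite{J92,J94}, and we claim no priority for Lemma~\ref{l-square}. For Ornstein--Uhlenbeck operators, convexity of positive harmonic functions occurs in Priola and Zabczyk \cite{PZ}. The moment bound in Lemma~\ref{l-mean} is a resolvent version of an argument of Hulanicki \cite{hul}, see also \cite{BKS}, and Killick and Lee \cite{KL} use the resolvent measure for the Liouville problem on Lie groups. The point of this note is that convexity alone suffices: it makes bounded solutions constant, and it forces suitably normalized translates of an unbounded solution to converge to a harmonic exponential.

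Section~\ref{sec-prep} turns harmonicity into a mean value property. Convexity and the Liouville property are proved in Section~\ref{sec-conv}, the strong Liouville property in Section~\ref{sec-strong}. Section~\ref{sec-notes} collects some remarks.

\section{Some preparations}\label{sec-prep}

Throughout, $g$ is an admissible weight; for the Liouville property $g\equiv 1$ is enough. Passing from $g$ to $cg$ affects neither \eqref{e-strong} nor $K_g$, so we assume in the proofs that $c=1$.

\begin{lemma}\label{l-test}
    Let $\phi\in C_c^\infty(\rn)$. Then $g\Lcal_\psi^*\phi\in L^1(\rn)$. If $\zeta\in\rn$, or $\zeta=-\iup\eta$ with $\eta\in K_g$, then $e_\zeta(x):=\eup^{\iup\zeta\cdot x}$ satisfies
    \begin{gather}\label{e-exp}
        \scalp{e_\zeta}{\Lcal_\psi^*\phi}=-\psi(\zeta)\scalp{e_\zeta}{\phi}.
    \end{gather}
    Thus, $e_\zeta$ is harmonic if, and only if, $\psi(\zeta)=0$.
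\end{lemma}
\begin{proof}
    Let $D(x,y)$ be the integrand in \eqref{e-adj}. For $|y|<1$ we have $|D(x,y)|\leq C|y|^2$ by Taylor's formula, and $D(x,y)=0$ for $x$ outside a fixed compact set. For $|y|\geq 1$ we have $\int g(x)|D(x,y)|\,dx\leq 2g(y)\|g\phi\|_{L^1}$. Hence $g(x)D(x,y)$ is integrable with respect to $dx\,\nu(dy)$, which gives the first claim. It also allows us to use Fubini's theorem, and \eqref{e-exp} follows from $\scalp{e_\zeta}{\phi(\cdot-y)}=\eup^{\iup\zeta\cdot y}\scalp{e_\zeta}{\phi}$ and $\scalp{e_\zeta}{\nabla\phi}=-\iup\zeta\scalp{e_\zeta}{\phi}$.
\end{proof}

So harmonicity makes sense whenever $|f|\leq Cg$. It is preserved by translations, because these commute with $\Lcal_\psi^*$. For $\lambda>0$, the \textbf{resolvent measure} is the probability measure
\begin{gather}\label{e-rho}
    \rho:=\int_0^\infty\lambda\eup^{-\lambda t}\mu_t\,dt,
    \qquad\text{with}\qquad
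    \int\eup^{\iup\xi\cdot y}\,\rho(dy)=\frac{\lambda}{\lambda+\psi(\xi)},\quad\xi\in\rn.
\end{gather}
By a \textbf{mollification} of $f$ we mean a function $u(x)=\int f(x+z)\phi(z)\,dz$, where $\phi\in C_c^\infty(\rn)$ is positive with integral $1$. If all mollifications are constant, then so is $f$, since it is their limit in $L^1_{\mathrm{loc}}$ as $\supp\phi$ shrinks to the origin.

\begin{lemma}\label{l-mean}
    There is some $\lambda>0$ with the following property. If $f$ is harmonic and $0\leq f\leq g$, then every mollification $u$ of $f$ is smooth and harmonic, $0\leq u\leq Cg$ for some $C$, and
    \begin{gather}\label{e-mean}
        u(x)=\int u(x+y)\,\rho(dy),\quad x\in\rn.
    \end{gather}
\end{lemma}
\begin{proof}
    Clearly, $u$ is smooth and $0\leq u\leq\scalp{g}{\phi}\,g$. Being an average of translates of $f$, it is harmonic by Fubini's theorem. By \eqref{e-exp} and \eqref{e-rho}, the integrable functions $\rho*\phi$ and $\phi+\lambda^{-1}\rho*\Lcal_\psi^*\phi$ have the same Fourier transform, so they agree. Integrating both against a bounded function $w$ gives, for every test function $\phi$,
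    \begin{gather}\label{e-res}
        \int\scalp{w(y+\cdot)}{\phi}\,\rho(dy)
        =\scalp{w}{\phi}+\frac1\lambda\int\scalp{w(y+\cdot)}{\Lcal_\psi^*\phi}\,\rho(dy).
    \end{gather}
    Fix one positive test function $\phi_0\not\equiv 0$ and take $w=\min\{g,m\}$, $m\in\nat$. Since $g\geq 1$ is submultiplicative, $w(y)/g(-z)\leq w(y+z)\leq w(y)g(z)$, and \eqref{e-res} yields
    \begin{gather*}
        \left(\int\frac{\phi_0(z)}{g(-z)}\,dz-\frac1\lambda\|g\Lcal_\psi^*\phi_0\|_{L^1}\right)\int\min\{g,m\}\,d\rho\leq\scalp{g}{\phi_0}.
    \end{gather*}
    Choose $\lambda$ so large that the bracket is strictly positive. Letting $m\to\infty$ we obtain $\int g\,d\rho<\infty$. By dominated convergence, \eqref{e-res} now holds for all test functions $\phi$ and all $w$ with $|w|\leq Cg$. For $w=f(x+\cdot)$ its last term vanishes, and what remains is \eqref{e-mean}.
\end{proof}

We keep this $\lambda$ and set $S:=\supp\rho$. The condition on the real zeros of $\psi$ enters only through the next lemma. Recall that every closed subgroup of $\rn$ has, in suitable linear coordinates, the form $\real^k\times\integer^l\times\{0\}^{n-k-l}$, see \cite[Chapter~VII, \S1.2]{bourbaki}. If the subgroup is proper, then $k<n$, and the last coordinate is a non-zero linear form which is integer-valued on it.

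\begin{lemma}\label{l-dense}
    The closure $G$ of $S-S$ is a group containing $S$. If $\{\psi=0\}=\{0\}$, then $G=\rn$.
\end{lemma}
\begin{proof}
    The measure $\rho*\rho=\int_0^\infty\lambda^2t\eup^{-\lambda t}\mu_t\,dt$ has the same null sets as $\rho$. Therefore $S+S\subset\supp(\rho*\rho)=S$. It follows that $G$ is a group, and it contains every $y=2y-y\in S$. If $G\neq\rn$, there is some $\xi\neq 0$ such that $\xi\cdot y\in 2\pi\integer$ for all $y\in G$, and \eqref{e-rho} shows that $\psi(\xi)=0$.
\end{proof}

\section{A proof by convexity}\label{sec-conv}

The following lemma is the heart of the proof. It is valid for any probability measure $\rho$ with support $S$, and it needs no growth condition.

\begin{lemma}\label{l-square}
    If $u:\rn\to[0,\infty)$ is continuous and satisfies \eqref{e-mean}, then
    \begin{gather}\label{e-logconv}
        u(x)^2\leq u(x+h)\,u(x-h),\quad x\in\rn,\; h\in\overline{S-S}.
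    \end{gather}
\end{lemma}
\begin{proof}
    Let $Y_1,Y_2,\dots$ be independent with law $\rho$, and let $\chi:\rn\to\real$ be bounded. We expand the square below and, in each term, use \eqref{e-mean} to integrate out those $Y_j$ which do not appear as an argument of $\chi$:
    \begin{align*}
        0&\leq\Ee\left[\big(\chi(Y_1)+\dots+\chi(Y_N)\big)^2\,u(x+Y_1+\dots+Y_N)\right]\\
        &=N\,\Ee\left[\chi(Y_1)^2u(x+Y_1)\right]+N(N-1)\,\Ee\left[\chi(Y_1)\chi(Y_2)u(x+Y_1+Y_2)\right].
    \end{align*}
    All terms are integrable, since $\Ee\,u(x+Y_1+\dots+Y_N)=u(x)$. Dividing by $N^2$ and letting $N\to\infty$ we find
    \begin{gather*}
        \iint u(x+y+z)\,\chi(y)\chi(z)\,\rho(dy)\,\rho(dz)\geq 0.
    \end{gather*}
    Given $p,q\in S$ and $s,t\in\real$, take
    $\chi=s\I_{B_\epsilon(p)}/\rho(B_\epsilon(p))+t\I_{B_\epsilon(q)}/\rho(B_\epsilon(q))$.
    As $\epsilon\to 0$, the continuity of $u$ gives
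    \begin{gather*}
        s^2u(x+2p)+2st\,u(x+p+q)+t^2u(x+2q)\geq 0.
    \end{gather*}
    Since $s,t$ are arbitrary, $u(x+p+q)^2\leq u(x+2p)u(x+2q)$. Replacing $x$ by $x-p-q$, we get \eqref{e-logconv} for $h=p-q$. By continuity it extends to the closure of $S-S$.
\end{proof}

\begin{corollary}\label{c-convex}
    Assume that $\{\psi=0\}=\{0\}$, and let $u$ be a mollification of a harmonic function $0\leq f\leq g$. Then either $u\equiv 0$, or $u=\eup^V$ with a smooth convex function $V:\rn\to\real$.
\end{corollary}
\begin{proof}
    By Lemmas~\ref{l-mean}--\ref{l-square}, the inequality \eqref{e-logconv} holds for all $x,h\in\rn$. If $u(x_0)=0$, the choice $h=x_0-x$ shows that $u\equiv 0$. Otherwise $V=\log u$ is smooth and midpoint convex, hence convex.
\end{proof}

\begin{theorem}[Liouville]\label{t-liou}
    The property \eqref{e-liou} holds if, and only if, $\{\psi=0\}=\{0\}$.
\end{theorem}
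\begin{proof}
    Let $\{\psi=0\}=\{0\}$ and let $f$ be bounded and harmonic. Constants are harmonic, as are the real and imaginary parts of $f$, so we may assume that $0\leq f\leq 1$. By Corollary~\ref{c-convex} with $g\equiv 1$, every mollification of $f$ is a bounded convex function on $\rn$, hence constant. So $f$ is constant.

    If $\psi(\xi)=0$ for some $\xi\neq 0$, then $\frac12(1+\cos(\xi\cdot x))$ is harmonic by Lemma~\ref{l-test}. It takes values in $[0,1]$ and is not constant.
\end{proof}

\section{The strong Liouville property}\label{sec-strong}

A logarithmically convex function below $g$ need not be constant. If it is not, then far out in its steepest direction it looks like an exponential.

\begin{lemma}\label{l-limit}
    Let $V\in C^1(\rn)$ be convex and not constant, and assume that $u=\eup^V\leq Cg$. Then $u(x+y)/u(x)\leq g(y)$ for all $x,y\in\rn$, and there is some $\eta\neq 0$ such that
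    \begin{gather*}
        \lim_{t\to\infty}\frac{u(t\eta+y)}{u(t\eta)}=\eup^{\eta\cdot y},\quad y\in\rn.
    \end{gather*}
\end{lemma}
\begin{proof}
    Convexity and the bound $u(x+ky)\leq Cg(x)g(y)^k$, $k\in\nat$, give
    \begin{gather*}
        \nabla V(x)\cdot y\leq V(x+y)-V(x)\leq\limsup_{k\to\infty}\frac{V(x+ky)-V(x)}{k}\leq\log g(y).
    \end{gather*}
    This proves the first claim. Taking for $y$ the coordinate vectors and their negatives, we also see that $\nabla V$ is bounded.

    Let $\eta$ be a vector of maximal length in the closure of $\nabla V(\rn)$. As $V$ is not constant, $\eta\neq 0$. Fix $y$, and let $\theta$ be an accumulation point of $\nabla V(t\eta+y)$ as $t\to\infty$. The gradient of a convex function is monotone, so
    \begin{gather*}
        \big(\nabla V(t\eta+y)-\nabla V(z)\big)\cdot(t\eta+y-z)\geq 0,\quad z\in\rn.
    \end{gather*}
    Dividing by $t$ and passing to the limit, we get $\theta\cdot\eta\geq\nabla V(z)\cdot\eta$ for all $z$, and so $\theta\cdot\eta\geq|\eta|^2$. Since $|\theta|\leq|\eta|$, this forces $\theta=\eta$. Thus $\nabla V(t\eta+y)\to\eta$ for every $y$, and by bounded convergence
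    \[
        V(t\eta+y)-V(t\eta)=\int_0^1\nabla V(t\eta+sy)\cdot y\,ds\xrightarrow[t\to\infty]{}\eta\cdot y.\qedhere
    \]
\end{proof}

\begin{theorem}[strong Liouville]\label{t-strong}
    For each admissible weight $g$, the property \eqref{e-strong} is equivalent to \eqref{e-crit-g}. It holds for all admissible weights if, and only if, \eqref{e-crit} is satisfied.
\end{theorem}
\begin{proof}
    Assume \eqref{e-crit-g}, and suppose that $0\leq f\leq g$ is harmonic and not constant. Then some mollification $u$ of $f$ is not constant. By Corollary~\ref{c-convex} and Lemma~\ref{l-limit}, there is some $\eta\neq 0$ such that the harmonic functions $u(t\eta+\cdot)/u(t\eta)$ are bounded by $g$ and converge pointwise to $y\mapsto\eup^{\eta\cdot y}$. In particular, $\eta\in K_g$. Since $g\Lcal_\psi^*\phi\in L^1(\rn)$, the limit is harmonic by dominated convergence. Lemma~\ref{l-test} gives $\psi(-\iup\eta)=0$, contradicting \eqref{e-crit-g}.

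    If \eqref{e-crit-g} fails, then $\psi(\xi)=0$ for some $\xi\in\rn\setminus\{0\}$, or $\psi(-\iup\eta)=0$ for some $\eta\in K_g\setminus\{0\}$. By Lemma~\ref{l-test}, either $\frac12(1+\cos(\xi\cdot x))$ or a small positive multiple of $\eup^{\eta\cdot x}$ violates \eqref{e-strong}.

    Finally, \eqref{e-crit} implies \eqref{e-crit-g} for every $g$. Conversely, if $\psi(-\iup\eta)=0$, then $\int_{|y|\geq 1}\eup^{\eta\cdot y}\,\nu(dy)$ is finite, so $g(x)=\max\{1,\eup^{\eta\cdot x}\}$ is admissible and $\eta\in K_g$. Hence \eqref{e-crit-g} for all $g$ implies \eqref{e-crit}.
\end{proof}

\begin{example}\label{ex-drift}
    For a single weight, $K_g$ cannot be replaced by $\rn$. Let $n=1$ and $\Lcal_\psi f=\frac12f''+f'$, so that $\psi(\xi)=\frac12\xi^2-\iup\xi$. Then $\{\psi=0\}=\{0\}$, and \eqref{e-strong} holds for $g\equiv 1$ by Theorem~\ref{t-liou}. Nevertheless, $\psi(-\iup\eta)=-\frac12\eta^2-\eta$ vanishes at $\eta=-2$.
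\end{example}

\section{Concluding notes}\label{sec-notes}

\begin{remark}
    Our weights are locally bounded and at least $1$, as in the detailed statement of the strong Liouville theorem in \cite{BS}. The implication \eqref{e-crit}$\Rightarrow$\eqref{e-strong} needs neither assumption: if $g:\rn\to[0,\infty)$ is measurable and satisfies \eqref{e-weight}, then $\max\{1,g\}$ is admissible. Only local boundedness requires an argument, and this is classical. Given $r>0$, choose $m$ so large that $\{g>m\}\cap B_{2r}(0)$ has less than half the volume of $B_r(0)$. For each $x\in B_r(0)$ there is then some $y\in B_r(0)$ with $g(y)\leq m$ and $g(x-y)\leq m$, whence $g(x)\leq cm^2$.
\end{remark}

\begin{remark}
    If $\{\psi=0\}\neq\{0\}$, the same proof gives the periodicity of bounded harmonic functions found in \cite{ADEJ,BS}. Let $u$ be a mollification of a harmonic function $0\leq f\leq 1$, and let $h\in G=\overline{S-S}$. From \eqref{e-logconv} we get $2u(x)\leq u(x+h)+u(x-h)$. So the bounded sequence $(u(x+kh))_{k\in\integer}$ is convex, hence constant, and $h$ is a period of $f$. By \eqref{e-rho}, $\psi(\xi)=0$ holds exactly when $\eup^{\iup\xi\cdot y}=1$ on $G$. The form of closed subgroups recalled in Section~\ref{sec-prep} then shows that $G=\{x\in\rn\mid\eup^{\iup\xi\cdot x}=1\text{ for all }\xi\in\{\psi=0\}\}$.
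\end{remark}

\begin{remark}
    The method depends on the positivity of $\rho$ and $f$. It does not cover the general Fourier multipliers and the signed unbounded solutions treated in \cite{BSS,GK}, and we have not reproved the integral representation of \cite{GK}.
\end{remark}

\end{document}
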